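\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{hypothesis}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cP}{\mathcal P}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}

\begin{document}

\title[Poisson statistics from pure point spectrum]{Poisson statistics from pure point spectrum and the onset of dynamical delocalization for long-range Anderson models}
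\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Anderson models on $\Z^d$ whose hopping decays like $|x|^{-(d+2\beta)}$. At strong disorder we prove that the local eigenvalue statistics are Poisson at every energy, for every $\beta>0$ and every $d$. This was known for $\beta>d/2$ and almost every energy. The proof needs no rate of decay of the Green's function, and it shows that pure point spectrum alone forces Poisson statistics at any disorder. We obtain this for the infinite-volume operator in all dimensions, and for its restrictions to intervals when $d=1$ and $\beta>1/4$. We also show that dynamical localization fails for all $\beta>0$ and all disorders. At strong disorder the moments of the position operator are unbounded from the order $2\beta$ on, and this threshold cannot be lowered. The results cover the fractional Anderson model for all $\alpha\in(0,1)$.
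\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

The subject of this paper is the long-range Anderson model
\begin{equation}\label{eq:H}
H=T+\lambda V_\omega,\qquad\lambda>0,
\end{equation}
on $\ell^2(\Z^d)$, with a random potential $V_\omega$ and a deterministic hopping $T$ of size $|x-y|^{-(d+2\beta)}$, $\beta>0$. For large $\lambda$ its spectrum is pure point, by the fractional moment method of Aizenman and Molchanov \cite{AM}. The Green's function bounds were sharpened in \cite{DMR}, and H\"older continuous single-site laws were treated in \cite{JS2}. In dimension one, Jak\v si\'c and Molchanov \cite{JM} obtained pure point spectrum at every disorder for $\beta>7/2$. Jiang and Shi \cite{JS1} recently reached $\beta>1/4$, for pure power hopping and uniformly distributed potentials.

The work closest to ours is that of Hislop, Matos and Rojas-Molina \cite{HMR}. Assuming $\beta>d/2$ and large $\lambda$, they prove Poisson statistics at almost every energy, and they show that the moments of order $q\ge d+4\beta$ of the position operator are infinite. For the fractional Laplacian $(-\Delta)^\alpha$ this covers $d=1$ and $\alpha>1/2$. We remove the restriction on $\beta$ from both theorems, go beyond strong disorder, and find the order at which the moments cease to be bounded.

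\subsection{Definitions and hypotheses}

Let $|x|$ be the maximum norm, $\br x=1+|x|$, and $a=d+2\beta$.

\begin{hypothesis}\label{hyp:T}
$T(x,y)=T(x-y)$ for a real, even function $T\not\equiv0$ on $\Z^d$ with $T(0)=0$ and $|T(x)|\le C|x|^{-a}$, where $\beta>0$.
\end{hypothesis}

The normalization $T(0)=0$ amounts to a shift of the energy. Only for the dynamical results do we need the lower bound
\begin{equation}\label{eq:lower}
|T(x)|\ge c|x|^{-a},\qquad x\ne0 .
\end{equation}
Up to such a shift, $(-\Delta)^\alpha$ with $0<\alpha<1$ satisfies both bounds with $\beta=\alpha$ \cite{GRM}.

\begin{hypothesis}\label{hyp:V}
$V_\omega$ is multiplication by independent random variables $\omega_x$ with a common bounded, compactly supported density $\rho$.
\end{hypothesis}

Both hypotheses are in force throughout. We put $v_x=\lambda\omega_x$ and call its density $\rho_\lambda$. For $X\subseteq\Z^d$ let $H^X=1_XH1_X$ on $\ell^2(X)$, and let $G^X(z)=(H^X-z)^{-1}$, extended by zero. The superscript is dropped when $X=\Z^d$. The density of states measure $\nu(B)=\E\br{\delta_0,1_B(H)\delta_0}$ has the density
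\[
n(E)=\lim_{\eta\downarrow0}\pi^{-1}\E\im G(0,0;E+i\eta),
\]
the limit existing for almost every $E$.

Let $\Lambda=\Lambda_L=[-L,L]^d\cap\Z^d$ and $N=|\Lambda|$. We study two random measures on $\R$:
\begin{equation}\label{eq:xi}
\xi_L^E(f)=\tr f\bigl(N(H^\Lambda-E)\bigr),\qquad
\widehat\xi_L^{\,E}(f)=\tr 1_\Lambda f\bigl(N(H-E)\bigr)1_\Lambda .
\end{equation}
The first is the usual process of rescaled eigenvalues of $H^\Lambda$. The second goes back to Killip and Nakano \cite{KN}. It records the rescaled eigenvalues of $H$ itself, each weighted by the mass of its eigenfunction in $\Lambda$. We write $\Pi_{n(E)}$ for the Poisson process with intensity $n(E)\,d\tau$, which is the zero measure if $n(E)=0$. The symbol $\Rightarrow$ means convergence in distribution for the vague topology as $L\to\infty$.

\subsection{Background: localization and level statistics}

Poisson statistics were established by Molchanov \cite{Mo} in one dimension and by Minami \cite{Mi} on $\Z^d$. See \cite{BHS,GK,KN} for extensions. Minami's method cuts $\Lambda$ into independent smaller cubes and requires the cuts to move eigenvalues by less than the mean spacing $1/N$. This calls for quantitative decay of the Green's function, and it is the origin of the condition $\beta>d/2$ in \cite{HMR}.

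We make no such cuts. Instead we resample the potential at one site. If the Simon--Wolff condition \cite{SW} holds, the self-energy of that site is affine in the energy on the scale $1/N$. Tuning the site into resonance then adds one point to the process and leaves the others in place. This gives an approximate form of Mecke's identity for the Poisson process \cite{Me}, in the spirit of the Chen--Stein method \cite{Ch}. The Minami estimate is not used.

\subsection{Main results: eigenvalue statistics and growth of moments}

\begin{thm}\label{thm:poisson}
Let $d\ge1$ and $\beta>0$.
\begin{itemize}
\item[i)] There is $\lambda_0$ such that, for $\lambda>\lambda_0$ and every $E\in\R$, the limit $n(E)$ exists and $\xi^E_L\Rightarrow\Pi_{n(E)}$.
\end{itemize}
Now let $\lambda>0$ be arbitrary, and let $I$ be a Borel set in which $H$ almost surely has no continuous spectrum. Then for almost every $E\in I$ with $n(E)>0$:
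\begin{itemize}
\item[ii)] $\widehat\xi^{\,E}_L\Rightarrow\Pi_{n(E)}$;
\item[iii)] $\xi^E_L\Rightarrow\Pi_{n(E)}$, provided $d=1$ and $\beta>1/4$.
\end{itemize}
\end{thm}

The preprint \cite[Theorem 1.1]{JS1} proves that the spectrum of the following model is almost surely pure point. Given that result, part iii) settles its level statistics.

\begin{cor}
Let $d=1$, let $T(x)=|x|^{-r}$ for $x\neq0$ with $r>3/2$, and let $\omega_0$ be uniform on $[-1,1]$. For every $\lambda>0$ and almost every $E$ with $n(E)>0$ we have $\xi_L^E\Rightarrow\Pi_{n(E)}$.
\end{cor}

The proof of ii) works for every bounded $T$ that is real, even and non-diagonal. It appears to be new even for nearest-neighbor hopping. For example, it applies at every disorder to the planar model for which pure point spectrum is announced in \cite{OAI}.

We turn to the dynamics. Dynamical localization means that
\begin{equation}\label{eq:DL}
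\E\sup_{t\in\R}\sum_x|x|^q|e^{-itH}(x,0)|^2<\infty
\end{equation}
for all $q>0$. The left side dominates the time averages
\[
M^q_\Theta=\frac2\Theta\int_0^\infty e^{-2t/\Theta}\,\E\sum_x|x|^q|e^{-itH}(x,0)|^2\,dt,\qquad\Theta>0 .
\]

\begin{thm}\label{thm:dyn}
Let $d\ge1$ and $\beta>0$, and assume \eqref{eq:lower}.
\begin{itemize}
\item[i)] For every $\lambda>0$, $q\ge d+4\beta$ and $\Theta>0$ we have $M^q_\Theta=\infty$. Thus dynamical localization never holds.
\item[ii)] There is $\lambda_1$ such that, for $\lambda>\lambda_1$ and all large $\Theta$,
\[
M_\Theta^{2\beta}\ge c\log\Theta,\qquad M^q_\Theta\ge c\,\Theta^{\frac{q-2\beta}{d+2\beta}}\quad(q>2\beta),
\]
where $c=c(\lambda,q)>0$. Thus \eqref{eq:DL} fails for every $q\ge2\beta$.
\end{itemize}
\end{thm}

For each $q<2\beta$, \eqref{eq:DL} is known to hold at sufficiently large disorder (Remark \ref{rem:Q}). So the threshold in ii) is optimal, and the range $2\beta\le q<d+4\beta$ left undecided in \cite{HMR} is settled. Part i) confirms, for all parameters, the conjecture of \cite{DMR} that the fractional Anderson model is not dynamically localized.

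\begin{rem}
We do not prove that pure point spectrum alone implies Poisson statistics for the finite-volume process $\xi_L^E$ when $d\ge2$, or when $d=1$ and $\beta\le1/4$. Theorem \ref{thm:crit} reduces this to the convergence \eqref{eq:conv}. We also do not address Theorem \ref{thm:dyn} ii) at weak disorder, nor the question of where $n(E)$ is positive.
\end{rem}

\subsection{Outline}

Section \ref{sec:upper} collects Green's function bounds and the facts we need about the Simon--Wolff condition. Section \ref{sec:poisson} gives a general criterion for Poisson statistics and deduces Theorem \ref{thm:poisson}. Section \ref{sec:lower} bounds second moments of the Green's function from below, and Section \ref{sec:dyn} proves Theorem \ref{thm:dyn}.

\section{Upper bounds on the Green's function and Simon--Wolff energies}\label{sec:upper}

Write $f\cdot g=\sum_yf(y)g(y)$, without conjugation. For $\zeta\in\C_+$ let $P_\zeta(v)=\pi^{-1}\im(v-\zeta)^{-1}$ be the Poisson kernel. For $x\in X$ and $z\notin\R$ set
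\[
\psi^X_x(z)=\delta_x-G^{X\setminus x}(z)T\delta_x,\qquad
\sigma_x^X(z)=z+T\delta_x\cdot G^{X\setminus x}(z)T\delta_x .
\]
Neither depends on $v_x$. The Schur complement formula and the resolvent identity give
\begin{gather}
G^X(y,y';z)=G^{X\setminus x}(y,y';z)+\frac{\psi^X_x(y;z)\,\psi_x^X(y';z)}{v_x-\sigma_x^X(z)},\label{eq:schur}\\
\sigma_x^X(z)-\sigma_x^X(z')=(z-z')\,\psi^X_x(z)\cdot\psi_x^X(z').\label{eq:diff}
\end{gather}
In particular $G^X(x,x;z)=(v_x-\sigma^X_x(z))^{-1}$ and $\im\sigma^X_x(z)=\im z\,\|\psi_x^X(z)\|^2$. Averaging over $v_x$ alone, we get for $z\in\C_+$ and $0<s<1$
\begin{gather}
\im z\;\E_{v_x}\|G^X(z)\delta_x\|^2=\E_{v_x}\im G^X(x,x;z)\le\pi\|\rho_\lambda\|_\infty,\label{eq:wegner}\\
\E_{v_x}|G^X(x,x;z)|^s\le C_s\lambda^{-s}.\label{eq:apriori}
\end{gather}
By \eqref{eq:wegner}, the spectral measure $\mu_x^X$ of $H^X$ at $\delta_x$ obeys $\E_{v_x}\mu^X_x(B)\le\|\rho_\lambda\|_\infty|B|$. Hence a fixed $E$ is almost surely not an eigenvalue of $H^X$.

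We also use the elementary bound
\begin{equation}\label{eq:convol}
\sum_w\br{x-w}^{-p}\br{w-y}^{-p}\le K_p\br{x-y}^{-p},\qquad p>d .
\end{equation}
The next lemma is known \cite{AM,DMR,HMR}. We include its short proof.

\begin{lem}\label{lem:FM}
Let $d/a<s<1$. There are $\lambda_0(s)$ and $C$ such that, for $\lambda>\lambda_0(s)$ and all $X$, $x$, $y$ and $z\in\C_+$,
\[
\E|G^X(x,y;z)|^s\le C\lambda^{-s}\br{x-y}^{-as}.
\]
\end{lem}

\begin{proof}
Fix $z$, and let $g(m)$ be the supremum of the left side over $X$ and over $y-x=m$. The function $g$ is bounded. Since $G^X(y,x)=\psi_x^X(y)G^X(x,x)$, the bound \eqref{eq:apriori} gives $g\le\theta(\delta_0+|T|^s*g)$ with $\theta=C_s\lambda^{-s}$. For small $\theta$, iteration yields $g\le\sum_{k\ge0}\theta^{k+1}(|T|^s)^{*k}$. Finally, $(|T|^s)^{*k}\le C^k\br{\cdot}^{-as}$ by \eqref{eq:convol}.
\end{proof}

\begin{defn}
We call $E\in\R$ a \emph{Simon--Wolff energy} if almost surely $\delta_0\in\Ran(H-E)$. Equivalently, $\sup_{\eta>0}\|G(E+i\eta)\delta_0\|<\infty$ almost surely.
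\end{defn}

At such an energy there is almost surely a unique $u_x\in\ell^2(\Z^d)$ with $(H-E)u_x=\delta_x$. It is real, and $G(E+i\eta)\delta_x\to u_x$ in norm as $\eta\downarrow0$. Moreover $u_x(x)\ne0$ almost surely, since otherwise $E$ would be an eigenvalue of $H^{\Z^d\setminus x}$. We may therefore define the stationary fields
\[
\psi_x=u_x/u_x(x),\qquad\sigma_x=v_x-1/u_x(x),\qquad\kappa_x=\|\psi_x\|^2\ge1 .
\]

The following lemma combines the argument of \cite{SW} with a zero--one law due to Aizenman and Warzel \cite{AW16}.

\begin{lem}\label{lem:SW}
If $H$ almost surely has no continuous spectrum in $I$, then $\nu$-almost every $E\in I$ is a Simon--Wolff energy.
\end{lem}

\begin{proof}
1. Fix $E$, a site $y$, and all potentials except $v_y$. Let $H_w$ be the operator with $v_y=w$, and let $S=\{w:\delta_0\in\Ran(H_w-E)\}$. Suppose that $S$ contains two points $v\neq v'$, with solutions $u,u'$. Then
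\[
(H_w-E)u=\delta_0+(w-v)u(y)\delta_y,\qquad (H_w-E)u'=\delta_0+(w-v')u'(y)\delta_y .
\]
If $u(y)=0$, then $S=\R$. Otherwise the two coefficients of $\delta_y$ agree for at most one $w$. For all other $w$, an affine combination of $u$ and $u'$ shows that $w\in S$.

So $S$ is either null or of full measure. Up to null sets, the event $\{\delta_0\in\Ran(H-E)\}$ therefore depends on no single $v_y$. By Kolmogorov's law it has probability $0$ or $1$.

2. Let $A$ be the random set of $E$ such that $T\delta_0\in\Ran(H^{\Z^d\setminus0}-E)$. It does not depend on $v_0$. If $H\varphi=E\varphi$ and $\varphi(0)\ne0$, then $E\in A$. So $\mu_0(I\setminus A)=0$ almost surely.

If $E\in A$, there are $\psi\in\ell^2$ and a number $\sigma$, both independent of $v_0$, with $(H-E)\psi=(v_0-\sigma)\delta_0$. Then $\delta_0\in\Ran(H-E)$ for all but one value of $v_0$. By step 1, $\PP(E\in A)=0$ for every $E$ in the set $I'\subseteq I$ of energies that are not Simon--Wolff. Hence
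\[
\nu(I')=\E\,\mu_0(I'\cap A)\le\|\rho_\lambda\|_\infty\,\E|I'\cap A|=0 .\qedhere
\]
\end{proof}

\section{Poisson local eigenvalue statistics without a rate of decay}\label{sec:poisson}

In this section $x$ is a uniformly distributed site of $\Lambda_L$, independent of the potential. Probabilities refer to the pair $(x,\omega)$, and \emph{tight} means bounded in probability as $L\to\infty$.

\begin{thm}\label{thm:crit}
Let $E$ be a Simon--Wolff energy. Let $X=X_L\supseteq\Lambda_L$ be deterministic sets such that
\begin{equation}\label{eq:conv}
\|G^{X}(E+i/N)\delta_x-u_x\|\to0\quad\text{in probability}.
\end{equation}
Then $n(E)$ exists, and the random measures $\Xi_L(f)=\tr1_\Lambda f(N(H^X-E))1_\Lambda$ satisfy $\Xi_L\Rightarrow\Pi_{n(E)}$.
\end{thm}

The vector $u_x(x+\cdot)$ has the law of $u_0$, and $\operatorname{dist}(x,\Lambda^c)\to\infty$ in probability. Together with stationarity, this shows that at every Simon--Wolff energy
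\begin{equation}\label{eq:stat}
\|G(E+i/N)\delta_x-u_x\|\to0,\qquad\|1_{\Lambda^c}u_x\|\to0\qquad\text{in probability}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:poisson} i) and ii)]
Part ii) follows from Lemma \ref{lem:SW}, \eqref{eq:stat} and Theorem \ref{thm:crit} with $X=\Z^d$.

For i), fix $s\in(d/a,1)$ and $\lambda>\lambda_0(s)$. Since $\|f\|^s\le\sum_y|f(y)|^s$, Lemma \ref{lem:FM} gives, uniformly in $X$, $y$ and $z$,
\begin{equation}\label{eq:tails}
\E\|G^X(z)\delta_y\|^s\le C,\qquad\E\|1_{|\cdot-y|>R}\,G^X(z)\delta_y\|^s\le CR^{d-as}.
\end{equation}
By monotone convergence, every $E$ is a Simon--Wolff energy. Put $z=E+i/N$, $u=G(z)\delta_x$ and $u^\Lambda=G^\Lambda(z)\delta_x$. Restricting the equation $(H-z)u=\delta_x$ to $\Lambda$ yields
\begin{equation}\label{eq:geom}
u^\Lambda-1_\Lambda u=G^\Lambda(z)T1_{\Lambda^c}u .
\end{equation}
Thus $|u^\Lambda(y)-u(y)|\le\|T\|\,\|G^\Lambda(z)\delta_y\|\,\|1_{\Lambda^c}u\|$ for $y\in\Lambda$. For $y=x+m$ with $m$ fixed, this tends to zero in probability, by \eqref{eq:stat} and \eqref{eq:tails}. The tail bound in \eqref{eq:tails} upgrades this to $\|u^\Lambda-u\|\to0$ in probability. So \eqref{eq:conv} holds with $X=\Lambda$, and Theorem \ref{thm:crit} applies.
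\end{proof}

Part iii) is proved in Section \ref{sec:1d}.

\subsection{The self-energy on the scale of the level spacing}

In this subsection and the next we assume the hypotheses of Theorem \ref{thm:crit}.

\begin{lem}\label{lem:lin}
Fix $\zeta\in\C_+$ and let $z=E+\zeta/N$. Then $\|\psi^X_x(z)-\psi_x\|\to0$ and $\sigma_x^X(z)-\sigma_x\to0$ in probability.
\end{lem}

\begin{proof}
With $z_0=E+i/N$ we have
\[
G^X(z)\delta_x-G^X(z_0)\delta_x=(\zeta-i)\,N^{-1}G^X(z)\,G^X(z_0)\delta_x .
\]
The operator $N^{-1}G^X(z)$ has norm at most $1/\im\zeta$. By \eqref{eq:conv} we may thus replace $G^X(z_0)\delta_x$ on the right by $1_{|\cdot-x|\le R}\,u_x$. The error is small in probability when $R$ and $L$ are large. For each of the remaining sites $y$, \eqref{eq:wegner} gives $\E\|N^{-1}G^X(z)\delta_y\|^2\le C/N$. So $\|G^X(z)\delta_x-u_x\|\to0$ in probability. Now divide by $G^X(x,x;z)$ and use that $1/u_x(x)$ is tight.
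\end{proof}

The next lemma is needed only because $\rho$ may be discontinuous. It uses the exact averaging over a Cauchy variable familiar from Lloyd's model \cite{Ll}. Write $\cP h(\sigma)=\int P_\sigma(v)h(v)\,dv$.

\begin{lem}\label{lem:ac}
Fix $\zeta\in\C_+$ and let $z=E+\zeta/N$. For each $\varepsilon>0$ there is $K_\varepsilon$ such that, for all bounded integrable $h\ge0$,
\[
\limsup_{L\to\infty}\E\,\cP h(\sigma^X_x(z))\le\varepsilon\|h\|_\infty+K_\varepsilon\|h\|_1 .
\]
The same bound holds for $\limsup_{\eta\downarrow0}\E\,\cP h(\sigma_0^{\Z^d}(E+i\eta))$.
\end{lem}

\begin{proof}
1. Let $y\in X\setminus x$. Apply \eqref{eq:schur} to $G^{X\setminus x}$ at the site $y$. As functions of $w=v_y$, the quantities $\sigma_x^X(z)$ and $\psi_x^X(y;z)$ take the form
\[
\sigma(w)=A+\frac{B^2}{w-\Gamma},\qquad\psi(y;w)=-\frac{B}{w-\Gamma},
\]
where $A$, $B$ and $\Gamma=\sigma_y^{X\setminus x}(z)\in\C_+$ do not depend on $v_y$. The identity $(H^X_w-z)\psi(w)=(v_x-\sigma(w))\delta_x$ extends analytically to $\im w\le0$. Taking the inner product with $\psi(w)$ gives
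\[
\im\sigma(w)=\im z\,\|\psi(w)\|^2+|\im w|\,|\psi(y;w)|^2 .
\]
So $w\mapsto\cP h(\sigma(w))$ is bounded and harmonic in the lower half-plane, and continuous up to $\R$. Also $\im\sigma(-i)\ge D_y:=|B/(i+\Gamma)|^2$. Since $\rho_\lambda\le KP_i$ for some constant $K$,
\begin{equation}\label{eq:cauchy}
\E_{v_y}\cP h(\sigma(v_y))\le K\,\cP h(\sigma(-i))\le\frac{K\|h\|_1}{\pi D_y}.
\end{equation}

2. From $|i+\Gamma|\le|v_y-\Gamma|+|v_y+i|$ we get
\[
D_y^{1/2}\ge\frac{|\psi_x^X(y;z)|}{1+|v_y+i|\,|G^{X\setminus x}(y,y;z)|}.
\]
The denominator is tight by \eqref{eq:apriori}. Moreover $\psi_x\ne\delta_x$, because $(H-E)\psi_x$ is a multiple of $\delta_x$ and $T\delta_x$ is not. By Lemma \ref{lem:lin} there are therefore $R,b>0$ with the following property. For large $L$, with probability at least $1-\varepsilon$, some $y\in X$ with $0<|y-x|\le R$ has $D_y\ge b$.

The event $\{D_y\ge b\}$ does not depend on $v_y$. Summing \eqref{eq:cauchy} over these $y$ gives the claim with $K_\varepsilon=(2R+1)^dK/(\pi b)$. The argument for $\eta\downarrow0$ is the same.
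\end{proof}

Choose continuous, compactly supported functions $\rho_k$ with $0\le\rho_k\le\|\rho_\lambda\|_\infty$ and $\rho_k\to\rho_\lambda$ in $L^1$. Put $n_k=\E\rho_k(\sigma_0)$. As $\eta\downarrow0$ we have $\E\,\cP\rho_k(\sigma_0^{\Z^d}(E+i\eta))\to n_k$. On the other hand,
\[
\pi^{-1}\E\im G(0,0;E+i\eta)=\E\,\cP\rho_\lambda(\sigma_0^{\Z^d}(E+i\eta)).
\]
Lemma \ref{lem:ac} with $h=|\rho_\lambda-\rho_k|$ now shows that $n(E)$ exists and that
\begin{equation}\label{eq:nk}
n(E)=\lim_{k\to\infty}n_k .
\end{equation}

\subsection{Proof of Theorem \ref{thm:crit}}

Let $f=\sum_jc_jP_{\zeta_j}$ be a finite sum with $c_j\ge0$ and $\zeta_j\in\C_+$. We first prove that, for every $\zeta\in\C_+$,
\begin{equation}\label{eq:mecke}
\E\bigl[\Xi_L(P_\zeta)e^{-\Xi_L(f)}\bigr]-n(E)\Bigl(\int P_\zeta e^{-f}\,d\tau\Bigr)\E\,e^{-\Xi_L(f)}\to0 .
\end{equation}
We abbreviate $\sigma(\cdot)=\sigma_x^X(\cdot)$ and $\psi(\cdot)=\psi_x^X(\cdot)$, and we set $z=E+\zeta/N$ and $z_j=E+\zeta_j/N$.

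\smallskip\noindent
1. \textbf{Resampling one site.} We have
\[
\Xi_L(P_\zeta)=\frac1{\pi N}\sum_{y\in\Lambda}\im G^X(y,y;z)=\frac1N\sum_{y\in\Lambda}P_{\sigma^X_y(z)}(v_y).
\]
Let $\Xi^v_L$ be the measure obtained by replacing $v_x$ with $v$. Integrating over $v_x$ first, we find
\[
\E\bigl[\Xi_L(P_\zeta)e^{-\Xi_L(f)}\bigr]=\E\int P_{\sigma(z)}(v)\rho_\lambda(v)e^{-\Xi_L^v(f)}\,dv .
\]
Substitute
\[
v=v(\tau)=\sigma(z)+(\tau-\zeta)\|\psi(z)\|^2/N,\qquad\tau\in\R .
\]
This is real because $\im\sigma(z)=\im\zeta\,\|\psi(z)\|^2/N$, and $P_{\sigma(z)}(v)\,dv=P_\zeta(\tau)\,d\tau$. Hence
\begin{equation}\label{eq:palm}
\E\bigl[\Xi_L(P_\zeta)e^{-\Xi_L(f)}\bigr]=\int P_\zeta(\tau)\,\E\bigl[\rho_\lambda(v(\tau))\,e^{-\Xi_L^{v(\tau)}(f)}\bigr]\,d\tau .
\end{equation}

\smallskip\noindent
2. \textbf{Resampling adds one point.} By \eqref{eq:schur},
\[
\Xi^v_L(P_{\zeta_j})=\frac1{\pi N}\im\tr1_\Lambda G^{X\setminus x}(z_j)1_\Lambda+\frac1\pi\im\frac{\sum_{y\in\Lambda}\psi(y;z_j)^2}{N(v-\sigma(z_j))}.
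\]
The first term does not depend on $v$. Below, $o(1)$ denotes a quantity tending to zero in probability. The numerator in the second term is $\kappa_x+o(1)$, by Lemma \ref{lem:lin} and \eqref{eq:stat}.

For $v=v_x$ the second term is $o(1)$, because $(v_x-\sigma(z_j))^{-1}=G^X(x,x;z_j)$ is tight. For $v=v(\tau)$, the identity \eqref{eq:diff} and Lemma \ref{lem:lin} give
\begin{align*}
N(v(\tau)-\sigma(z_j))&=(\tau-\zeta)\|\psi(z)\|^2+(\zeta-\zeta_j)\,\psi(z)\cdot\psi(z_j)\\
&=(\tau-\zeta_j)\kappa_x+o(1).
\end{align*}
Since $\kappa_x\ge1$, the second term is then $P_{\zeta_j}(\tau)+o(1)$. Thus, for each fixed $\tau$,
\begin{equation}\label{eq:add}
\Xi_L^{v(\tau)}(f)=\Xi_L(f)+f(\tau)+o(1),\qquad v(\tau)=\sigma_x+o(1).
\end{equation}

\smallskip\noindent
3. \textbf{Averaging over the site.} Replacing $\rho_\lambda$ by $\rho_k$ in \eqref{eq:palm} costs at most $\E\,\cP|\rho_\lambda-\rho_k|(\sigma(z))$. By Lemma \ref{lem:ac}, this vanishes as $L\to\infty$ and then $k\to\infty$. After the replacement, \eqref{eq:add} and dominated convergence show that the right side of \eqref{eq:palm} equals
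\[
\Bigl(\int P_\zeta e^{-f}\,d\tau\Bigr)\,\E\Bigl[e^{-\Xi_L(f)}\,\frac1N\sum_{y\in\Lambda}\rho_k(\sigma_y)\Bigr]+o(1).
\]
By the mean ergodic theorem, the spatial average tends to $n_k$ in $L^1$. In view of \eqref{eq:nk}, this proves \eqref{eq:mecke}.

\smallskip\noindent
4. \textbf{The Laplace functional.} For $0\le\theta\le1$ let
\[
F_L(\theta)=\E\,e^{-\theta\Xi_L(f)},\qquad\phi(\theta)=n(E)\int(1-e^{-\theta f})\,d\tau .
\]
Apply \eqref{eq:mecke} with $\theta f$ in place of $f$ and with $\zeta=\zeta_j$, and sum with the weights $c_j$. This gives $F_L'+\phi'F_L\to0$ pointwise. The convergence is bounded, because $\E\,\Xi_L(g)\le\|\rho_\lambda\|_\infty\|g\|_1$ for all $g\ge0$. Integrating $(e^\phi F_L)'$ yields
\[
\E\,e^{-\Xi_L(f)}\to\exp\Bigl(-n(E)\int(1-e^{-f})\,d\tau\Bigr).
\]
Both sides are Lipschitz in $f\ge0$ for the $L^1$ norm, uniformly in $L$. Every nonnegative $f\in C_c(\R)$ is an $L^1$ limit of positive combinations of Poisson kernels. So the limit holds for all such $f$, which means that $\Xi_L\Rightarrow\Pi_{n(E)}$.\qed

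\subsection{Finite volumes in one dimension}\label{sec:1d}

We use a classical theorem of Birman and Entina; see \cite[Theorem 6.1.9]{Ya}. If $A$ is self-adjoint and $D$ is Hilbert--Schmidt, then $D(A-E-i\eta)^{-1}D^*$ converges in Hilbert--Schmidt norm as $\eta\downarrow0$, for almost every $E$. Hilbert--Schmidt factorizations of the hopping across a cut also underlie \cite{JS1}, where the same exponent $3/2$ appears.

\begin{proof}[Proof of Theorem \ref{thm:poisson} iii)]
We verify \eqref{eq:conv} for $X=\Lambda$ at almost every Simon--Wolff energy. By Lemma \ref{lem:SW} this suffices. Translate so that $\Lambda=\{1,\dots,N\}$. Since $a>3/2$, we can fix $\frac12<p<p'<a-1$. Let
\[
z=E+i/N,\qquad u=G(z)\delta_x,\qquad W(y)=\min(y,N+1-y)^{-p}\quad(y\in\Lambda).
\]
Note that $\sum_yW(y)^2\le C$. We have $1_{\Lambda^c}u=-G^{\Lambda^c}(z)T1_\Lambda u$. Setting $\Sigma=1_\Lambda TG^{\Lambda^c}(z)T1_\Lambda$, we obtain from \eqref{eq:geom}
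\begin{equation}\label{eq:three}
\|G^\Lambda(z)\delta_x-1_\Lambda u\|\le\|G^\Lambda(z)W\|_{\rm HS}\,\|W^{-1}\Sigma W^{-1}\|\,\|W1_\Lambda u\| .
\end{equation}
By \eqref{eq:wegner}, $\E\|G^\Lambda(z)W\|^2_{\rm HS}\le CN$. We show that the second factor is tight and that $N\|W1_\Lambda u\|^2\to0$ in probability. Together with \eqref{eq:stat}, this gives \eqref{eq:conv}.

\smallskip\noindent
1. \textbf{The second factor.} On $\ell^2(\N)$, $\N=\{1,2,\dots\}$, let $J$ be multiplication by the index, let $(Sf)(i)=f(i+1)$, and let $B(i,j)=T(i+j-1)$. The operators $D_0=J^{-p}$ and $D_1=J^{p'}B$ are Hilbert--Schmidt, the latter because $\sum_ii^{2p'+1-2a}<\infty$. Let $Df=(D_0f,D_1f)$. By the Birman--Entina theorem and Fubini's theorem, almost every $E$ satisfies
\begin{equation}\label{eq:BE}
\sup_{0<\eta\le1}\|DG^{\N}(E+i\eta)D^*\|<\infty\quad\text{almost surely}.
\end{equation}
Fix such a Simon--Wolff energy.

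Identify the two halves of $\Lambda^c$ with $\N$ by $j\mapsto1-j$ and $j\mapsto N+j$. Each diagonal block of $H^{\Lambda^c}$ has the law of $H^\N$. The off-diagonal block is
\[
S^NB=D_0\,(J^pS^NJ^{-p'})\,D_1,\qquad\|J^pS^NJ^{-p'}\|\le N^{p-p'} .
\]
With $\mathbf D=D\oplus D$ we thus have $H^{\Lambda^c}=H_0+\mathbf D^*M\mathbf D$, where $H_0$ is the block diagonal part and $\|M\|\le N^{p-p'}\to0$. Put
\[
K=\mathbf DG^{\Lambda^c}(z)\mathbf D^*,\qquad K_0=\mathbf D(H_0-z)^{-1}\mathbf D^* .
\]
Then $K=K_0-K_0MK$. By \eqref{eq:BE}, $\|K_0\|$ is tight, and hence so is $\|K\|$.

The two blocks of $1_\Lambda T1_{\Lambda^c}$ have entries $B(y,j)$ and $B(N+1-y,j)$. Since $W(y)^{-1}\le\min(y,N+1-y)^{p'}$, we can write $W^{-1}1_\Lambda T1_{\Lambda^c}=M'\mathbf D$ with $\|M'\|\le2$. So $W^{-1}\Sigma W^{-1}=M'KM'^*$ has tight norm.

\smallskip\noindent
2. \textbf{The third factor.} Split the sum $N\sum_{y\in\Lambda}W(y)^2|u(y)|^2$ at $|y-x|=\sqrt N$. The near part is at most $N\|u\|^2\max_{|y-x|\le\sqrt N}W(y)^2$. This tends to zero in probability, because $\|u\|$ is tight, $2p>1$, and $x$ is typically at distance of order $N$ from $\Lambda^c$.

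For the far part, let $Z_y=\|1_{|\cdot-y|>\sqrt N}\,G(z)\delta_y\|$. As $E$ is a Simon--Wolff energy, $Z_0\to0$ almost surely, and so $Z_x\to0$ in probability. Write out the average over $x$ and use stationarity:
\begin{align*}
&N\,\E\Bigl[1_{Z_x\le1}\sum_{y\in\Lambda,\ |y-x|>\sqrt N}W(y)^2|G(y,x;z)|^2\Bigr]\\
&\qquad\le\sum_{y\in\Lambda}W(y)^2\sum_{|m|>\sqrt N}\E\bigl[1_{Z_0\le1}|G(m,0;z)|^2\bigr]
\le C\,\E\bigl[1_{Z_0\le1}Z_0^2\bigr].
\end{align*}
The right side tends to zero, so the far part tends to zero in probability.
\end{proof}

\section{Lower bounds for second moments of the Green's function}\label{sec:lower}

The lower bound in \cite{HMR} for $\E|G(x,0;z)|^2$ is of order $|T(x)|^2$, the square of the typical value of the Green's function. At long times the average is dominated instead by configurations in which $0$ and $x$ are in resonance. These have probability of order $|T(x)|$. Such pairs are familiar from Levitov's heuristic count of resonances \cite{Le}, and the next proposition makes their contribution rigorous. Like \cite{HMR}, we compare the effective hopping with the single long jump from $0$ to $x$.

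\begin{prop}\label{prop:res}
Assume \eqref{eq:lower}. There are $\lambda_1$ and $c>0$ such that, for $\lambda>\lambda_1$, $x\ne0$ and $0<\eta\le|T(x)|$,
\[
\frac\eta\pi\int_\R\E|G(x,0;E+i\eta)|^2\,dE\ge\frac c\lambda\,|T(x)| .
\]
\end{prop}

\begin{proof}
1. \textbf{Reduction to two sites.} Put $\vartheta=|T(x)|$, $z=E+i\eta$ and $Y=\Z^d\setminus\{0,x\}$. For $j\in\{0,x\}$ let $b_j=1_YT\delta_j$, and set
\[
\alpha_j=z+b_j\cdot G^Y(z)b_j,\qquad\gamma=T(x)-b_0\cdot G^Y(z)b_x .
\]
These do not depend on $v_0$ or $v_x$, and the Schur complement formula reads
\begin{equation}\label{eq:two}
G(x,0;z)=\frac{-\gamma}{(v_0-\alpha_0)(v_x-\alpha_x)-\gamma^2}.
\end{equation}
Fix $s\in(d/a,1)$. Lemma \ref{lem:FM}, \eqref{eq:convol} and \eqref{eq:lower} give
\[
\E|\gamma-T(x)|^s\le C\lambda^{-s}\vartheta^s,\qquad\E\|G^Y(z)b_j\|^s\le C\lambda^{-s}.
\]
So for large $\lambda$, uniformly in $x$ and $z$, the event
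\[
\mathcal G_E=\bigl\{|\gamma-T(x)|\le\vartheta/10,\ \|G^Y(z)b_0\|\le1,\ \|G^Y(z)b_x\|\le1\bigr\}
\]
has probability at least $1/2$. On this event $|\alpha_j-z|\le\|T\|$. Since $\im G^Y=\eta(G^Y)^*G^Y$, we also have $\eta\le\im\alpha_j\le2\eta$ and $|\im\gamma|\le\eta$ there.

\smallskip\noindent
2. \textbf{The resonant region.} On $\mathcal G_E$, let $\mathcal R$ be the set of pairs $(v_0,v_x)$ with
\[
p:=v_0-\re\alpha_0\in[\vartheta,2\vartheta],\qquad\bigl|v_x-\re\alpha_x-(\re\gamma)^2/p\bigr|\le\eta .
\]
On $\mathcal R$ the denominator in \eqref{eq:two} is
\[
(p+O(\eta))\bigl((\re\gamma)^2/p+O(\eta)\bigr)-(\re\gamma+O(\eta))^2=O(\vartheta\eta),
\]
with absolute constants. Hence $|G(x,0;z)|\ge c_1/\eta$ on $\mathcal R$, with $c_1>0$ absolute.

The set $\mathcal R$ has area $2\vartheta\eta$ and lies in the square $|v_j-\re\alpha_j|\le3\vartheta$, $j\in\{0,x\}$. Its horizontal and vertical sections have length at most $10\eta$, because $(\re\gamma)^2/p^2\ge1/5$.

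\smallskip\noindent
3. \textbf{The probability of resonance.} By Lebesgue's density theorem there are $c_0>0$ and an interval $J$ such that $|\{w\in J:\rho(w)<c_0\}|\le10^{-4}|J|$. Let
\[
Z=\{v\in\lambda J:\rho_\lambda(v)<c_0/\lambda\},
\]
and let $I$ be the middle half of $\lambda J$. If $\lambda|J|\ge16\|T\|$ and $E\in I$, then $\mathcal R\subset(\lambda J)^2$.

Let $\mathcal R'$ be the part of $\mathcal R$ where neither coordinate lies in $Z$. On $\mathcal G_E$ we have $P_{\alpha_j+i\vartheta}(v)\ge(18\pi\vartheta)^{-1}$ whenever $|v-\re\alpha_j|\le3\vartheta$. Therefore
\begin{equation}\label{eq:area}
|\mathcal R'|\ge2\vartheta\eta-180\pi\vartheta\eta\sum_{j\in\{0,x\}}\int_ZP_{\alpha_j+i\vartheta}(v)\,dv .
\end{equation}
For real $w$, the function $(w-\alpha_j)^{-1}$ is a diagonal Green's function of $H^{Y\cup\{j\}}$ with $v_j=w$. So $\int_\R P_{\alpha_j}(w)\,dE=1$. Convolving in $w$ with $P_{i\vartheta}$ gives $\int_\R P_{\alpha_j+i\vartheta}(v)\,dE=1$ for every $v$. Integrating \eqref{eq:area}, we obtain
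\[
\int_I\E\bigl[1_{\mathcal G_E}|\mathcal R'|\bigr]\,dE\ge\vartheta\eta\bigl(|I|-360\pi|Z|\bigr)\ge\tfrac13\vartheta\eta\lambda|J| .
\]
On $\mathcal R'$ the joint density of $(v_0,v_x)$ is at least $c_0^2/\lambda^2$. The quantity to be estimated is thus at least
\[
\frac\eta\pi\cdot\frac{c_1^2}{\eta^2}\cdot\frac{c_0^2}{\lambda^2}\cdot\frac{\vartheta\eta\lambda|J|}3=\frac{c\,\vartheta}{\lambda}.\qedhere
\]
\end{proof}

\section{Dynamical delocalization and the threshold for the moments}\label{sec:dyn}

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
i) Let $\|A\|_a=\sup_{x,y}\br{x-y}^a|A(x,y)|$. By \eqref{eq:convol}, $\|AB\|_a\le K_a\|A\|_a\|B\|_a$. Also $\|H\|_a$ is bounded uniformly in $\omega$. The exponential series then gives $\|e^{-itH}-1+itH\|_a\le Ct^2$ for $|t|\le1$. By \eqref{eq:lower} there are $t_0,c>0$ such that, for every $\omega$,
\[
|e^{-itH}(x,0)|\ge c\,t\,|x|^{-a},\qquad0<t\le t_0,\quad x\ne0 .
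\]
The series $\sum_{x\neq0}|x|^{q-2a}$ diverges for $q\ge2a-d=d+4\beta$. So $M^q_\Theta=\infty$ for these $q$.

ii) Let $\eta=1/\Theta$. By Plancherel's theorem,
\begin{equation}\label{eq:planch}
2\eta\int_0^\infty e^{-2\eta t}|e^{-itH}(x,0)|^2\,dt=\frac\eta\pi\int_\R|G(x,0;E+i\eta)|^2\,dE .
\end{equation}
By \eqref{eq:lower}, Proposition \ref{prop:res} applies to all $x$ with $1\le|x|\le R:=(c\Theta)^{1/a}$. Hence
\[
M^q_\Theta\ge\frac{c'}\lambda\sum_{1\le|x|\le R}|x|^{q-d-2\beta}.
\]
The sum is of order $\log R$ if $q=2\beta$, and of order $R^{q-2\beta}$ if $q>2\beta$.
\end{proof}

\subsection{Bounds on eigenfunction correlators}

Let $Q(0,x)=\sup_{|f|\le1}|f(H)(x,0)|$, where $f$ runs over Borel functions. The left side of \eqref{eq:planch} is at most $Q(0,x)^2$. Proposition \ref{prop:res} therefore has the following consequence, which improves the exponent $2(d+2\beta)$ obtained for $\beta>d/2$ in \cite[Corollary 5.2]{HMR}.

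\begin{cor}\label{cor:Q}
Assume \eqref{eq:lower}, and let $\beta>0$ and $\lambda>\lambda_1$. Then
\[
\E\,Q(0,x)^2\ge c\lambda^{-1}|x|^{-(d+2\beta)},\qquad x\ne0 .
\]
\end{cor}

\begin{rem}\label{rem:Q}
Let $d/a<s<1$ and $\lambda>\lambda_0(s)$. Lemma \ref{lem:FM} and the bound on correlators by fractional moments \cite[Theorem 7.7]{AW15} give $\E\,Q(0,x)\le C\br x^{-as}$; see also \cite[Corollary 5.2]{HMR}. Since $|e^{-itH}(x,0)|\le Q(0,x)\le1$, the bound \eqref{eq:DL} then holds for $q<as-d$. Here $s$ can be taken arbitrarily close to $1$ by increasing $\lambda$. So neither the threshold $2\beta$ in Theorem \ref{thm:dyn} ii) nor the exponent in Corollary \ref{cor:Q} can be lowered.
\end{rem}

\end{document}
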